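\documentclass[prl,twocolumn,floatfix,longbibliography]{revtex4-2}
\usepackage{amsmath,amssymb,braket}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Optimal non-Hermitian sensing without exceptional points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Loss can make a quantum probe highly susceptible to a weak field, at the price of discarding most of the probes. Here we determine the best possible trade-off for sensors governed by a time-independent passive Hamiltonian. With $d$ levels, evolution time $t$, and survival probability $p$, the largest susceptibility is $(2t/\pi\sqrt p)\arctan[2\pi d/\ln(1/p)]$, up to a relative error that vanishes at large $d$ uniformly in $p$. The limit is reached by an explicit pseudo-Hermitian chain with no exceptional point. We further prove that, at fixed $d/\ln(1/p)$, all optimal sensors share one limiting spectrum, so that exceptional points of order proportional to $d$ are strictly suboptimal. Under background noise and detector saturation, the uncertainty of a passive pseudo-Hermitian qubit decreases at best as $1/\ln^2N_{\rm in}$ with the input photon number. The chain restores the $1/\sqrt{N_{\rm in}}$ scaling, for which of order $\ln N_{\rm in}$ levels are necessary and sufficient.
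\end{abstract}

\maketitle

\textit{Introduction.---}The detection of weak signals is a central task of quantum technology~\cite{Degen}, and the sharp response of open systems has made them attractive as sensors. Most proposals operate at exceptional points (EPs), where eigenstates of a non-Hermitian Hamiltonian coalesce~\cite{Wiersig,Chen,Lau}. Building on Ref.~\cite{Chu}, Xiao \textit{et al.}~\cite{Xiao} showed that an EP is not required. Their pseudo-Hermitian qubit has a larger susceptibility than its Hermitian counterpart, and is more precise under background noise at equal detected photon number. The cost is a low survival probability. Once this cost is counted, the Fisher information cannot exceed the Hermitian value~\cite{Ding,Zeng}, and the recent analysis of Ref.~\cite{KYang} finds the qubit protocol strictly below it. Related work optimizes the dilation of a given qubit Hamiltonian~\cite{Liu} and gives conditions for postselection to lose no information~\cite{JYang}. A separate filter applied after the evolution can retain all the information~\cite{Arvidsson,Lupu,Jenne}. These results leave open how well a fixed non-Hermitian Hamiltonian can perform by itself, when loss and signal act together. The closest answer concerns steadily driven resonators with prescribed decay rates~\cite{Rotter,Abdulghani}. There the optimum is an EP of maximal order, although Ref.~\cite{Abdulghani} notes that split resonances can do better at equal settling time.

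In this work, we optimize the dynamical scheme of Ref.~\cite{Xiao} over all time-independent passive Hamiltonians, initial states, and readouts. We derive a bound on the susceptibility that holds for every number of levels and every survival probability, and construct an EP-free sensor that attains it asymptotically. Its enhancement grows as a power of the inverse survival probability, whereas that of a passive pseudo-Hermitian qubit grows at most as a squared logarithm. We also show that optimality fixes the limiting spectrum. We then give a four-level example and obtain the optimal precision under background noise. All proofs are in the Supplemental Material below.

\textit{Theoretical framework.---}We consider a $d$-level sensor with Hamiltonian
\begin{equation}
H=\mathcal H+\lambda V,\qquad i(\mathcal H-\mathcal H^\dagger)\ge0,
\label{model}
\end{equation}
where $V=V^\dagger$, $\|V\|\le1$, and $\lambda$ is measured from the working point. The main case is $V=\sigma_x\otimes\mathbb I$, a qubit with an auxiliary system that does not feel the field. The inequality in Eq.~\eqref{model} says that the sensor is passive. Any non-Hermitian Hamiltonian becomes passive on adding uniform loss, which leaves normalized populations unchanged.

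A normalized initial state evolves into $\ket{\psi(s)}=e^{-iHs}\ket{\psi(0)}$. At $\lambda=0$ it survives with probability $P(s)=\|\psi(s)\|^2$, and we write $p=P(t)$. At time $t$, every surviving probe undergoes a two-outcome measurement $\{\Pi,\mathbb I-\Pi\}$. As in Ref.~\cite{Xiao}, the signal is the normalized population $S=\braket{\psi|\Pi|\psi}/\braket{\psi|\psi}$, and the susceptibility is $\chi_\lambda=\partial_\lambda S$.

Let $tR$ be the norm of the component of $\partial_\lambda\ket{\psi(t)}$ orthogonal to $\ket{\psi(t)}$. The Cauchy--Schwarz inequality gives
\begin{equation}
|\chi_\lambda|\le2\sqrt{S(1-S)}\,\frac{tR}{\sqrt p}.
\label{chi}
\end{equation}
Equality holds for any prescribed $S$ when $\Pi$ projects on the superposition of these two orthogonal directions with amplitudes $\sqrt S$ (along $\psi$) and $\sqrt{1-S}$. The best readout therefore gives $|\chi_\lambda|=tR/\sqrt p$. The quantum Fisher information $F$ of a survivor satisfies $pF=4t^2R^2$, so $R^2$ is the fraction of the Hermitian limit $4t^2$ retained per input probe. The known bound~\cite{Ding,Zeng} reads $R\le1$.

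Our main result is expressed through the function
\begin{equation}
\Phi(d,p)=\frac2\pi\arctan\frac{2\pi d}{\ln(1/p)}.
\label{Phi}
\end{equation}
For every $d$ and $0<p<1$, every sensor of the form \eqref{model} obeys
\begin{equation}
R\le\Phi(d,p)\,(1+3d^{-2/3}).
\label{upper}
\end{equation}
Conversely, for every even $d$ and $0<p<1$, there is a sensor with $V=\sigma_x\otimes\mathbb I$, survival probability $p$, and $d$ distinct eigenvalues, such that
\begin{equation}
R\ge\Phi(d,p)\,(1-Cd^{-1/5}),
\label{lower}
\end{equation}
where $C$ is an absolute constant. The optimal susceptibility is thus asymptotic to $t\Phi/\sqrt p$. In particular, as $p\to0$, the least number of levels that retains a fixed fraction $R^2\in(0,1)$ of the information is
\begin{equation}
d=[1+o(1)]\,\frac{\ln(1/p)}{2\pi}\tan\frac{\pi R}{2}.
\label{levels}
\end{equation}
Retaining $90\%$, for instance, takes about $2\ln(1/p)$ levels.

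The mechanism is seen from the first-order response,
\begin{equation}
\partial_\lambda\ket{\psi(t)}=-i\int_0^te^{-i\mathcal H(t-s)}V\ket{\psi(s)}ds.
\label{duhamel}
\end{equation}
A passive evolution does not increase norms, so $tR\le\int_0^t\sqrt{P(s)}\,ds$. Signal accumulates only while the probe is still in the sensor. Ideally, $P(s)$ would stay at unity and drop to $p$ just before the readout. A finite system cannot decay so abruptly: we show that the drop must occur essentially by the time $\Phi t$ (Sec.~S1).

This delay also dictates the spectrum. Put
\begin{equation}
\ell=\tfrac12\ln(1/p),\qquad v=\pi d/\ell,
\end{equation}
and let $d\to\infty$ at fixed $v$. For any sequence of sensors with $R\to\Phi$, the eigenvalues of $\mathcal Ht/\ell$, after a real energy shift, become uniformly distributed on the segment
\begin{equation}
\{E-i:\ -v\le E\le v\}
\label{segment}
\end{equation}
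(Sec.~S4). Asymptotically, almost all modes share one decay rate and are spread evenly in frequency. An EP whose order is a fixed fraction of $d$ would put an atom in this distribution. Sensors with such an EP therefore stay a finite distance below the optimum.

A pseudo-Hermitian qubit is far from this performance. If a passive qubit has a real energy splitting at the working point, including the zero splitting of an EP, then (Sec.~S5)
\begin{equation}
|\chi_\lambda|\le t\,[1+2\ln(4/p)]^2.
\label{qubit}
\end{equation}
This covers the continuous passive evolution under the Hamiltonian simulated in Ref.~\cite{Xiao}. A large enhancement $\mathcal A=|\chi_\lambda|/t$ then requires $p\le4e^{-(\sqrt{\mathcal A}-1)/2}$. By Eq.~\eqref{lower}, $p\simeq\mathcal A^{-2}$ suffices with $d\gg\ln\mathcal A$ levels.

\textit{Chain implementation.---}The optimal sensor is built from a reciprocal chain of $m$ sites with loss at one end,
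\begin{align}
\mathcal H_ct&=\sum_{n=1}^{m-1}J_n\big(\ket n\!\bra{n+1}+{\rm H.c.}\big)-im\gamma\ket1\!\bra1,\nonumber\\
J_n&=\sqrt{\frac{(m^2-n^2)(\gamma^2+\pi^2n^2)}{4n^2-1}}.
\label{chain}
\end{align}
The eigenvalues of $\mathcal H_ct$ are $2\pi j-i\gamma$, with $j=-\frac{m-1}2,\dots,\frac{m-1}2$ (Sec.~S2). Up to uniform loss, the chain is pseudo-Hermitian with a nondegenerate ladder spectrum. Deleting the term $\pi^2n^2$ would turn it into the EP chain of Ref.~\cite{Abdulghani}. With that term, all modes rephase at time $t$, as in a frequency-comb memory~\cite{Afzelius}:
\begin{equation}
e^{-i\mathcal H_ct}=(-1)^{m-1}e^{-\gamma}\,\mathbb I.
\label{revival}
\end{equation}
For $\gamma=\ell$, every initial state of the chain thus survives with probability exactly $p$.

We are then free to choose the initial state that postpones the loss. As in autonomous quantum clocks~\cite{Woods}, we use a wave packet that avoids the lossy site for as long as possible. It evolves almost unitarily until the time $\Phi t$ and is then absorbed. Meanwhile, the field transfers a small amplitude into a lossless register that copies the motion of the packet, so the contributions to Eq.~\eqref{duhamel} add in phase. At the readout, a signal amplitude of magnitude close to $|\lambda|\Phi t$ interferes with the remaining amplitude $\sqrt p$.

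The simplest register is a second copy of the chain. Both polarizations of a photon hop with the couplings $J_n$, only one is absorbed at the first site, and the field rotates the polarization. The packet needs only $k\ll m$ modes of the lossless chain, however, so a register of $k$ levels is enough. This gives Eq.~\eqref{lower} with $d=m+k$ (Sec.~S3).

\textit{An application.---}A large enhancement is available with few levels. For $m=2$ and $\gamma=\ell$, Eq.~\eqref{chain} is unitarily equivalent, up to a constant, to the Hamiltonian of Ref.~\cite{Xiao} with its parameters set to $a=1$, $\mathcal Et=\pi$, and $\pi(\delta^{-1}-\delta)/2=\ell$. Let it act on two paths of a photon for one polarization only,
\begin{equation}
H=\ket0\!\bra0\otimes\mathcal H_c+\lambda\,\sigma_x\otimes\mathbb I.
\end{equation}
For an input $\ket0\ket\xi$, Eqs.~\eqref{duhamel} and \eqref{revival} give $R=(1+\sqrt p)\|(\mathcal H_ct)^{-1}\xi\|$. The singular values of $\mathcal H_ct$ are $\sqrt{2\ell^2+\pi^2}\pm\ell$, so the best $\xi$ and readout yield exactly
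\begin{equation}
|\chi_\lambda|=t\,\frac{1+p^{-1/2}}{\sqrt{2\ell^2+\pi^2}-\ell}.
\label{four}
\end{equation}
At $p=10^{-4}$, this is about $38$ times the Hermitian maximum. For comparison, a qubit with only the diagonal loss $\mathcal Ht=-i\ell\ket0\!\bra0$, prepared in $\ket0$, gives $t(p^{-1/2}-1)/\ell\approx21.5\,t$. Both exceed the bound \eqref{qubit} by an unbounded factor as $p\to0$. Both also carry a penalty $1/\ell$, which Eq.~\eqref{upper} shows to be unavoidable at fixed $d$.

\textit{Optimal sensing under noise.---}We adopt the noise model of Ref.~\cite{Xiao}. Saturation limits the detectors to $N$ signal counts~\cite{Harris}. The two outputs also receive independent background counts, uniform in $[0,\eta_HN]$ and $[0,\eta_VN]$, with $\eta_{H,V}>0$. The uncertainty is defined by error propagation as $\Delta\lambda=\Delta S'/|\chi_\lambda|$, where
\begin{equation}
\Delta S'^2=b^2\frac{S(1-S)}N+\frac{(1-S)^2\eta_H^2+S^2\eta_V^2}{12}
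\end{equation}
and $b=1-(\eta_H+\eta_V)/2$. We give all sensors the same $N$ and also the same input photon number $N_{\rm in}>N$, so that $p=N/N_{\rm in}$.

By Eq.~\eqref{chi}, the best readout minimizes $\Delta S'^2/[S(1-S)]$. The minimum lies at $S=\eta_H/(\eta_H+\eta_V)$. Optimizing over sensors with Eqs.~\eqref{upper} and \eqref{lower}, we find
\begin{equation}
\Delta\lambda_{\min}=\frac{\sqrt{b^2+N\eta_H\eta_V/6}}{2t\sqrt{N_{\rm in}}\;\Phi(d,N/N_{\rm in})}\,[1+O(d^{-1/5})]
\label{noise}
\end{equation}
at large $d$, uniformly in the other parameters.

Consider now a brighter source with the same detectors. A Hermitian sensor must be attenuated and gains nothing. By Eq.~\eqref{qubit}, a passive pseudo-Hermitian qubit improves at best as $1/\ln^2N_{\rm in}$. At any fixed $d\ge2$, the optimal scaling is $\ln N_{\rm in}/\sqrt{N_{\rm in}}$. The full $1/\sqrt{N_{\rm in}}$ scaling is attainable if and only if $d$ grows at least in proportion to $\ln N_{\rm in}$.

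\textit{Discussions.---}We have found the optimal susceptibility of time-independent passive sensors, including its leading constant. The absence of EPs, shown in Ref.~\cite{Xiao} to be compatible with enhanced sensing, is also compatible with optimal sensing, while an EP of extensive order is not.

The bounds concern independent probes in continuous evolution. They do not cover gain, a separate final filter, or a stroboscopic emulation whose loss is normalized segment by segment. The matching of the two bounds is asymptotic in $d$, and the exact optimum at small $d$ remains open. By EP-free we mean that the spectrum is nondegenerate; we do not bound the matrix distance to the nearest EP. As in Ref.~\cite{Xiao}, the enhancement is local in $\lambda$. A calibration error $\delta\mathcal H$ that preserves passivity changes the output state by at most $t\|\delta\mathcal H\|$, to be compared with its norm $\sqrt p$. Since Eq.~\eqref{chain} needs only nearest-neighbor couplings and one lossy site, waveguide and resonator arrays are natural platforms for a test.

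\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}\textbf{\large Supplemental Material}\end{center}

We set $t=1$ and $A=i\mathcal H$. Then $A+A^\dagger\ge0$, $\psi(s)=e^{-As}\psi(0)$, and $\|\psi(1)\|=e^{-\ell}$. The eigenvalues $z_1,\dots,z_d$ of $A$, counted with multiplicity, satisfy $\re z_j\ge0$. We write $\alpha=\arctan v=\pi\Phi/2$.

\section*{S1. Upper bound on the susceptibility}

We prove that
\begin{equation}
\int_\Phi^1\|\psi(s)\|\,ds\le3\Phi d^{-2/3}.
\label{tail}
\end{equation}
Since $R\le\int_0^1\|\psi(s)\|ds$, this implies Eq.~\eqref{upper}. The estimate is akin to Tur\'an-type inequalities for exponential sums~\cite{Erdelyi}, which we do not use.

\textit{Laplace transform of the lost amplitude.---}Let $L=(A+A^\dagger)^{1/2}$ and $f(s)=L\psi(s)$, so that $\|f\|^2=-dP/ds$. For $\re z>0$ and $x>0$, define
\begin{equation}
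g(z)=\int_0^1e^{-z(1-s)}f(s)\,ds,\qquad B(z)=\prod_{j=1}^d\frac{z-z_j}{z+\bar z_j},\qquad w(x)=\min(x,\ell).
\end{equation}
Write $\|g\|_x^2=\int\|g(x+iy)\|^2dy/2\pi$. Plancherel's theorem gives, for $0\le s\le1$,
\begin{equation}
\|g\|_x^2=\int_0^1e^{-2x(1-s')}\|f(s')\|^2ds'\ge e^{-2x(1-s)}[P(s)-p].
\label{planch}
\end{equation}

Suppose first that all $\re z_j>0$. For any vector $\xi$, the rational function $h_\xi(z)=B(z)L(z-A)^{-1}\xi$ vanishes at infinity. Its poles lie in $\re z<0$, because the numerator of $B$ is $\det(z-A)$. On the imaginary axis $|B|=1$, so
\[
\|h_\xi\|_0^2=\int_0^\infty\|Le^{-As}\xi\|^2ds=\|\xi\|^2 .
\]
Hence $h_\xi$ is the Laplace transform of a function on $(0,\infty)$ with $L^2$ norm $\|\xi\|$. It follows that $\|h_\xi\|_x\le\|\xi\|$ and $\|h_\xi(z)\|\le\|\xi\|/\sqrt{2\re z}$. Integrating the $s$ derivative of $e^{-z(1-s)}\psi(s)$ yields $Bg=h_{\psi(1)}-e^{-z}h_{\psi(0)}$. Therefore
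\begin{equation}
\|Bg\|_x\le2e^{-w(x)},\qquad \|B(z)g(z)\|\le\frac{2e^{-w(\re z)}}{\sqrt{2\re z}}.
\label{Bg}
\end{equation}
If some $\re z_j=0$, add a positive constant to $A$ and let it tend to zero. By Fatou's lemma, Eq.~\eqref{Bg} persists, with the corresponding factors of $B$ equal to $1$.

\textit{Removing the factor $B$.---}For $c>0$ and real $y$, consider the circle
\begin{equation}
z(\varphi)=iy+x\,\frac{1+e^{-c+i\varphi}}{1-e^{-c+i\varphi}},\qquad \re z(\varphi)=\frac{x\sinh c}{\cosh c-\cos\varphi},
\label{circle}
\end{equation}
and let $\langle\cdot\rangle$ denote the average over $\varphi\in[-\pi,\pi]$. This circle is the image of $|\omega|=e^{-c}$ under a M\"obius map of the unit disk onto the right half-plane that sends $0$ to $x+iy$. Let $G(z,z')=\ln|(z+\bar z')/(z-z')|\ge0$ be the Green function of the half-plane. Jensen's formula gives
\begin{equation}
\langle G(z(\varphi),z')\rangle=\min\{c,\,G(x+iy,z')\}.
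\label{green}
\end{equation}
In particular, $-\langle\ln|B|\rangle\le cd$. As $\ln\|g\|$ is subharmonic and the exponential is convex,
\[
\|g(x+iy)\|^2\le e^{2cd}\exp\langle\ln\|Bg\|^2\rangle\le e^{2cd-2\langle w\rangle}\big\langle e^{2w}\|Bg\|^2\big\rangle ,
\]
where $w$ is evaluated at $\re z(\varphi)$, which does not depend on $y$. Integrating over $y$ and using Eq.~\eqref{Bg} for each $\varphi$, we obtain
\begin{equation}
\|g\|_x\le2e^{cd-\langle w\rangle}.
\label{gbound}
\end{equation}

\textit{Choice of the circle.---}Set
\begin{equation}
\rho=d^{-1/3},\qquad c=\rho\cos\alpha,\qquad\theta=\rho\sin\alpha,\qquad x=\ell\,\frac{\cosh c-\cos\theta}{\sinh c}.
\label{choice}
\end{equation}
Then $\re z(\varphi)\ge\ell$ exactly when $|\varphi|\le\theta$. Integrating Eq.~\eqref{circle} over the remaining arc gives
\[
\langle w\rangle=\frac{\ell\theta}\pi+x(1-\tau),\qquad\tau=\frac2\pi\arctan\frac{\tan(\theta/2)}{\tanh(c/2)} .
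\]
Since $\theta=vc$, we have $\ell\theta/\pi=cd$. Equations~\eqref{planch} and \eqref{gbound} now yield
\begin{equation}
\|\psi(s)\|\le e^{-\ell}+2e^{-x(s-\tau)},\qquad0\le s\le1.
\end{equation}
Using also $\|\psi(s)\|\le1$ and $\tau\ge\Phi$, we find
\begin{equation}
\int_\Phi^1\|\psi(s)\|ds\le(\tau-\Phi)+\frac{1+\ln2}x+e^{-\ell}(1-\Phi).
\label{three}
\end{equation}

We bound the three terms in turn. For $0<r\le1/2$, both $\tan r/r$ and $r/\tanh r$ are at most $1+0.371r^2$. Hence
\[
\frac{\tan(\theta/2)}{\tanh(c/2)}\le v\,e^{0.371\rho^2/4}\le v\,(1+\rho^2/10),
\]
and concavity of the arctangent gives $\tau-\Phi\le\Phi\rho^2/10$. Next, $\cosh c-\cos\theta\ge11\rho^2/24$ and $\sinh c\le1.18c$. Thus $x\ge1.2\,d\rho/\sin\alpha$, and $\sin\alpha\le\pi\Phi/2$ bounds the second term by $2.22\,\Phi/(d\rho)$. Finally,
\[
\frac{1-\Phi}\Phi=\frac{\arctan(1/v)}{\arctan v}\le\frac2v,
\]
as one checks separately for $v\le1$ and $v\ge1$. The third term is therefore at most $2\ell e^{-\ell}\Phi/(\pi d)\le0.24\,\Phi/d$. The sum is less than $3\Phi d^{-2/3}$, which proves Eq.~\eqref{tail}.

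\section*{S2. Spectrum of the chain}

We use the triangular model of a dissipative matrix~\cite{Livsic}. For $j,l\in\{-\frac{m-1}2,\dots,\frac{m-1}2\}$, let $A_c$ have diagonal entries $\gamma+2\pi ij$, entries $2\gamma$ below the diagonal, and zeros above it. Its eigenvalues are the distinct numbers $\gamma+2\pi ij$, so $e^{-A_c}=(-1)^{m-1}e^{-\gamma}\mathbb I$. We can write
\begin{equation}
A_c=iH_0+\tfrac12uu^\dagger,\qquad H_0=2\pi X-i\gamma\Sigma,\qquad u=\sqrt{2\gamma}\,(1,\dots,1)^T,
\label{Ac}
\end{equation}
where $X_{jl}=j\delta_{jl}$ and $\Sigma_{jl}=\operatorname{sgn}(j-l)$. The matrix $H_0$ is Hermitian.

Let $q_0,\dots,q_{m-1}$ be the orthonormal polynomials on the grid of $j$, the discrete Chebyshev polynomials. In this basis $X$ is tridiagonal with zero diagonal, and~\cite{Gautschi}
\[
\braket{q_n|X|q_{n-1}}=\frac n2\sqrt{\frac{m^2-n^2}{4n^2-1}} .
\]
The identity $(\Sigma q)(j+1)-(\Sigma q)(j)=q(j)+q(j+1)$ shows that $\Sigma$ maps $j^{n-1}$ to a polynomial with leading term $2j^n/n$. Being real and antisymmetric, $\Sigma$ is therefore also tridiagonal with zero diagonal, and $\braket{q_n|\Sigma|q_{n-1}}=(2/n)\braket{q_n|X|q_{n-1}}$. Thus $|\braket{q_n|H_0|q_{n-1}}|=J_n$, while $uu^\dagger/2=m\gamma\,q_0q_0^\dagger$. After adjusting the phases of the $q_n$, the matrix $-iA_c$ becomes Eq.~\eqref{chain}.

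We also need the modes of the lossless chain $H_0$, which follow from a standard rank-one calculation~\cite{Clark}. Let $m$ be odd, and put
\begin{equation}
\Theta(E)=\sum_j2\arctan\frac{E-2\pi j}\gamma,\qquad M(E)=u^\dagger(H_0-E)^{-1}u .
\end{equation}
The determinant formula for rank-one perturbations gives
\[
\frac{1+iM(E)/2}{1-iM(E)/2}=\frac{\det(-A_c^\dagger-iE)}{\det(A_c-iE)}=-e^{i\Theta(E)},
\]
that is, $M=-2\cot(\Theta/2)$. The function $\Theta$ increases from $-m\pi$ to $m\pi$, so $M$ has $m$ distinct poles. Comparing poles and residues, we find that the eigenvalues $E_n$ and suitably phased orthonormal eigenvectors $e_n$ of $H_0$ satisfy
\begin{equation}
\Theta(E_n)=2\pi n,\qquad u^\dagger e_n=\frac2{\sqrt{\Theta'(E_n)}},\qquad|n|\le\frac{m-1}2.
\label{modes}
\end{equation}

\section*{S3. Attaining the bound}

It suffices to prove Eq.~\eqref{lower} for large even $d$, since enlarging $C$ covers the rest. All implied constants in this section are absolute. Let $k$ be an odd integer nearest to $d^{2/5}$, and set
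\begin{equation}
m=d-k,\qquad\epsilon=d^{-1/5},\qquad\gamma=\max(\ell,d^{4/5}),\qquad\Phi_c=\frac2\pi\arctan\frac{\pi m}\gamma .
\end{equation}
Then $\Phi_c=\Phi[1+O(\epsilon)]$. Indeed, if $\gamma=\ell$, concavity gives $(m/d)\Phi\le\Phi_c\le\Phi$. Otherwise, both $\Phi$ and $\Phi_c$ equal $1-O(\epsilon)$.

\textit{The sensor.---}Add to the chain $k$ uncoupled lossless levels $r_n$ with energies $E_n$, for $|n|<k/2$. These energies are real and distinct, and those of the chain are nonreal and distinct, so there is no EP. Let $V$ exchange $e_n$ with $r_n$ for $|n|<k/2$, and $e_n$ with $e_{-n}$ for the remaining $n$. It is a traceless Hermitian involution, hence equal to $\sigma_x\otimes\mathbb I$ in a suitable basis. The initial state is
\begin{equation}
\psi(0)=k^{-1/2}\sum_{|n|<k/2}e^{-2\pi in\epsilon}e_n .
\end{equation}
Let $\psi_0(s)=e^{-iH_0s}\psi(0)$ be its lossless evolution. The unit vector $V\psi_0(s)$ lies in the register, evolves freely there, and is orthogonal to $\psi(s)$. Projecting Eq.~\eqref{duhamel} on it gives, at any time $T$,
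\begin{equation}
\braket{V\psi_0(T)|\partial_\lambda\psi(T)}=-i\int_0^T\braket{\psi_0(s)|\psi(s)}ds.
\label{proj}
\end{equation}

\textit{Overlap with the lossless evolution.---}Put $f=u^\dagger\psi$ and $f_0=u^\dagger\psi_0$. Equation~\eqref{Ac} gives $\partial_s\|\psi\|^2=-|f|^2$ and $\partial_s\braket{\psi_0|\psi}=-\bar f_0f/2$. Hence
\[
0\le\|\psi(s)-\psi_0(s)\|^2=\re\int_0^s\bar f_0f-\int_0^s|f|^2 .
\]
The Cauchy--Schwarz inequality gives $\int_0^s|f|^2\le\int_0^s|f_0|^2$, and then
\begin{equation}
\re\braket{\psi_0(s)|\psi(s)}\ge1-\frac12\int_0^s|f_0|^2.
\label{overlap}
\end{equation}

\textit{Near-equal spacing of the modes.---}Let $K(E)=2\gamma/(\gamma^2+E^2)$, so that $\Theta'(E)=\sum_jK(E-2\pi j)$. Put $\tau_0=\Theta'(0)$ and $\Lambda=\gamma\tau_0$. The sum $\tau_0$ differs from $\int_{-\pi m}^{\pi m}K\,dE/2\pi=\Phi_c$ by at most the total variation of $K$, which is $4/\gamma$. Also $\gamma\Phi_c\ge\frac12\min(\gamma,\pi m)\ge\frac12d^{4/5}$. Thus
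\begin{equation}
\tau_0=\Phi_c[1+O(d^{-4/5})],\qquad1/\Lambda=O(d^{-4/5}).
\end{equation}
Direct differentiation gives $|K''|\le2K/\gamma^2$, so $|\Theta'''|\le2\Theta'/\gamma^2$. By symmetry, $\Theta''(0)=0$. On $|E|\le\gamma/2$, Taylor's theorem first gives $\max\Theta'\le\tau_0+\frac14\max\Theta'$, and then
\[
|\Theta'(E)-\tau_0|\le\frac{4\tau_0E^2}{3\gamma^2}\le\frac{\tau_0}3 .
\]
In particular, $\Theta(\gamma/2)\ge\Lambda/3>\pi k$ for large $d$. The $E_n$ with $|n|<k/2$ therefore lie in this interval and are $O(k/\tau_0)$. They satisfy
\begin{equation}
\Theta'(E_n)=\tau_0[1+O(k^2/\Lambda^2)],\qquad\tau_0E_n=2\pi n+O(k^3/\Lambda^2).
\end{equation}
Both error terms are $O(\epsilon^2)$.

\textit{Delay of the loss.---}By Eq.~\eqref{modes},
\[
\frac{\sqrt{\tau_0}}2f_0(\tau_0\sigma)=k^{-1/2}\sum_{|n|<k/2}(1+a_n)e^{-ib_n\sigma}e^{-2\pi in(\sigma+\epsilon)},\qquad a_n,b_n=O(\epsilon^2).
\]
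Expand $e^{-ib_n\sigma}$ in powers of $\sigma$ and apply Parseval's identity to each term, as in Ref.~\cite{Duffin}. In $L^2[0,1]$, the right-hand side then differs from the Dirichlet kernel
\[
D(\sigma)=\frac{\sin\pi k(\sigma+\epsilon)}{\sqrt k\,\sin\pi(\sigma+\epsilon)}
\]
by at most $(1+\max|a_n|)e^{\max|b_n|}-1=O(\epsilon^2)$. Moreover,
\[
\int_0^{1-2\epsilon}|D|^2d\sigma\le\frac{2\cot\pi\epsilon}{\pi k}=O(\epsilon).
\]
Put $s_1=(1-2\epsilon)\tau_0=\Phi_c[1+O(\epsilon)]$. We have shown that $\int_0^{s_1}|f_0|^2=O(\epsilon)$, so Eq.~\eqref{overlap} gives
\begin{equation}
\re\braket{\psi_0(s)|\psi(s)}\ge1-O(\epsilon),\qquad0\le s\le s_1.
\label{early}
\end{equation}
If $s_1<1$, we control later times by applying Eq.~\eqref{tail} to the chain, which has $m$ levels and $\|\psi(1)\|=e^{-\gamma}$:
\begin{equation}
\int_{s_1}^1\|\psi(s)\|ds\le|\Phi_c-s_1|+3\Phi_cm^{-2/3}=O(\epsilon\Phi).
\label{late}
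\end{equation}

\textit{Conclusion.---}Since $\gamma\ge\ell$, there is a $T\in(0,1]$ with $P(T)=p$; for $\gamma=\ell$ we take $T=1$. Multiply the bare Hamiltonian by $T$. The resulting sensor has survival probability exactly $p$ at time $1$, and Eq.~\eqref{proj} gives
\[
R\ge\frac1T\int_0^T\re\braket{\psi_0(s)|\psi(s)}ds .
\]
If $T\le s_1$, Eq.~\eqref{early} gives $R\ge1-O(\epsilon)$. If $T>s_1$, Eqs.~\eqref{early} and \eqref{late} show that the integral is at least $\Phi[1-O(\epsilon)]$, and $1/T\ge1$. In both cases Eq.~\eqref{lower} follows.

\section*{S4. Spectrum of optimal sensors}

Fix $v$, and let $d\to\infty$ along a sequence of sensors with $\ell=\pi d/v$ and $R\to\Phi$. We use the notation of Sec.~S1. The parameters \eqref{choice} satisfy $c\to0$, $x\asymp d^{2/3}$, and $x/(\ell c)\to\kappa:=(1+v^2)/2$.

\textit{Choice of the energy origin.---}For fixed $s<\Phi$, the inequality $R\le s+\sqrt{P(s)}$ keeps $P(s)$ bounded away from zero. Equation~\eqref{planch} then gives $\|g\|_x\ge e^{-x[1-\Phi+o(1)]}$. Direct integration yields
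\[
-\int\ln|B(x+iy)|\,dy=2\pi\sum_j\min(x,\re z_j)\le2\pi xd .
\]
Hence $|B(x+iy)|\ge1/e$ outside a set of $y$ of measure at most $2\pi xd$. As $x<\ell$ for large $d$, Eq.~\eqref{Bg} implies
\[
\|g\|_x^2\le xd\,\sup_y\|g(x+iy)\|^2+4e^{2-2x}.
\]
The last term is negligible because $\Phi>0$, and $\ln(xd)=o(x)$. A real energy shift translates $\|g\|$ along the imaginary direction. We can therefore choose the shift so that
\begin{equation}
\|g(x)\|\ge e^{-x[1-\Phi+o(1)]}.
\label{point}
\end{equation}

\textit{Limiting potentials.---}On $\re\zeta>0$, define
\[
U_d(\zeta)=-\frac{\ln|B(\ell\zeta)|}\ell,\qquad W_d(\zeta)=-\frac{\ln\|g(\ell\zeta)\|}\ell,\qquad\mu_d=\frac1\ell\sum_{\re z_j>0}\delta_{z_j/\ell}.
\]
Both functions are superharmonic. Both are nonnegative, since $|B|\le1$ and $\|g\|\le\int_0^1\|f\|\le1$. The measure $\mu_d$ has mass at most $v/\pi$. Along a subsequence, $\mu_d$ converges vaguely on the open half-plane to a measure $\mu$. Then $U_d\to U=\int G(\cdot,\zeta')d\mu(\zeta')$ as distributions, because the Green potential of a test function is continuous and vanishes at the boundary and at infinity.

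We use the following compactness theorem~\cite{Hormander}. A sequence of nonnegative superharmonic functions on a domain has a subsequence that either converges in $L^1_{\rm loc}$ to a superharmonic $W$, or tends locally uniformly to $W\equiv\infty$. In both cases, $\liminf W_d(\zeta_d)\ge W(\zeta)$ whenever $\zeta_d\to\zeta$. We pass to such a subsequence. The pointwise bound in Eq.~\eqref{Bg} gives
\begin{equation}
U+W\ge w_*,\qquad w_*(\zeta)=\min(\re\zeta,1).
\label{obstacle}
\end{equation}
This holds almost everywhere, and hence everywhere by averaging over small disks.

\textit{Equality on a circle.---}Take $y=0$ and $\varphi=cq$ in Eq.~\eqref{circle}. Then $z(cq)/\ell\to\zeta(q)=2\kappa/(1-iq)$. This curve bounds the disk $\mathcal D=\{2\kappa\re(1/\zeta)\ge1\}$ and crosses the line $\re\zeta=1$ at $1\pm iv$. For a nonnegative function $Y$, write $[Y]=\int_{\mathbb R}Y(\zeta(q))\,dq/2\pi$.

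By superharmonicity and Eq.~\eqref{point},
\[
\frac c{2\pi}\int_{-\pi/c}^{\pi/c}W_d\big(z(cq)/\ell\big)\,dq\le W_d(x/\ell)\le\frac x\ell\,[1-\Phi+o(1)].
\]
Fatou's lemma gives $[W]\le\kappa(1-\Phi)$, which excludes $W\equiv\infty$. Applied to Eq.~\eqref{green}, it gives $[G(\cdot,\zeta')]\le\min\{1,2\kappa\re(1/\zeta')\}$. Thus $[U]\le v/\pi$, with equality only if $\mu$ has mass $v/\pi$ and is carried by $\mathcal D$. On the other hand, direct integration gives
\[
[w_*]=\frac v\pi+\kappa(1-\Phi).
\]
In view of Eq.~\eqref{obstacle}, we must have $[U]=v/\pi$, and $U+W=w_*$ almost everywhere on the circle.

\textit{Conclusion.---}The nonnegative function $U+W-w_*$ is superharmonic in each of the regions $0<\re\zeta<1$ and $\re\zeta>1$. It vanishes at an interior point of each, and so vanishes throughout both by the minimum principle. We now take Laplacians. Here $-\Delta U=2\pi\mu$, $-\Delta W\ge0$, and $-\Delta w_*$ is length measure on the line $\re\zeta=1$. Hence $2\pi\mu$ is dominated by that length measure. But $2\pi\mu$ has mass $2v$ and is carried by $\mathcal D$, which meets the line in a chord of length $2v$. Thus $2\pi\mu$ is exactly length measure on the chord from $1-iv$ to $1+iv$.

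The limit is the same for all subsequences, and no mass is lost. The empirical distribution of the $z_j/\ell$ therefore converges weakly to the uniform distribution on this chord. Multiplying by $-i$ gives Eq.~\eqref{segment}.

\section*{S5. Passive pseudo-Hermitian qubits}

If the energy splitting is real, the two eigenvalues of $A$ have the same real part $\gamma\ge0$. After an energy shift, the Schur form is
\[
A=\gamma\mathbb I+Z,\qquad Z=\begin{pmatrix}i\omega&\beta\\0&-i\omega\end{pmatrix},
\]
with $\omega$ real. Passivity means $|\beta|\le2\gamma$, so $\|e^{-Zs}\|\le1+2\gamma|s|$ for all real $s$. Equation~\eqref{duhamel} can be written as
\[
\partial_\lambda\psi(1)=-i\int_0^1e^{-Zs}Ve^{Zs}\psi(1)\,ds,
\]
which gives $|\chi_\lambda|\le R/\sqrt p\le(1+2\gamma)^2$. Also $\sqrt p\le(1+2\gamma)e^{-\gamma}\le2e^{-\gamma/2}$, so $\gamma\le\ln(4/p)$. This proves Eq.~\eqref{qubit}.

\end{document}
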